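# Spectra of long-period waves from the characteristic polynomial: a short proof of the Yang–Zumbrun theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zumbrun proved that spectra of periodic traveling waves of period $X\to\infty$ converge to arcs of essential spectrum of the homoclinic limit at rate $1/X$, and to embedded eigenvalues at an exponential rate. We give a short, self-contained proof. The periodic Evans function is a characteristic polynomial, and we estimate its coefficients one at a time. A single Gronwall lemma shows that each normalized coefficient tends either to a homoclinic Evans function or to zero. One application of Rouché's theorem then treats arcs and embedded eigenvalues together. The conclusions hold on a fixed neighborhood, where the original ones hold on balls of radius $O(1/X)$.

## 1. Setting and results

### 1.1 Setting

We use the hypotheses of Yang and Zumbrun [YZ]. Consider
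$$W'=A^\varepsilon(x,\lambda)W,\qquad W\in\mathbb C^n,\quad \varepsilon\ge0,$$
with $A^\varepsilon$ continuous in $(x,\lambda)$ and analytic in $\lambda$. For $\varepsilon>0$, $A^\varepsilon$ has period $X=X^\varepsilon$ in $x$, and we write $L=X/2$. Assume, for some $\nu,\theta>0$ and locally uniformly in $\lambda$:

- **(H1)** $X\to\infty$ as $\varepsilon\to0$;
- **(H2)** $|A^0(x,\lambda)-A_\infty(\lambda)|\le Ce^{-\nu|x|}$;
- **(H3)** $|A^\varepsilon(x,\lambda)-A^0(x,\lambda)|\le Ce^{-\theta L}$ for $|x|\le L$.

Let $\Psi^\varepsilon$ be the fundamental matrix with $\Psi^\varepsilon(0)=I$. The solution operator from $-t$ to $t$ is $M^\varepsilon(t)=\Psi^\varepsilon(t)\Psi^\varepsilon(-t)^{-1}$. For $|\gamma|=1$, the *$\gamma$-eigenvalues* are the zeros in $\lambda$ of the periodic Evans function $\det(\Psi^\varepsilon(X)-\gamma)$. Their union over $\gamma$ is the spectrum of the periodic wave.

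By periodicity, $\Psi^\varepsilon(X)=\Psi^\varepsilon(-L)^{-1}\Psi^\varepsilon(L)$, which is similar to $M^\varepsilon(L)$. So the $\gamma$-eigenvalues are also the zeros, with the same multiplicities, of the balanced Evans function
$$\tilde E^\varepsilon(\lambda,\gamma):=\det\big(\Psi^\varepsilon(-L)^{-1}-\gamma\Psi^\varepsilon(L)^{-1}\big)=\frac{\det(M^\varepsilon(L)-\gamma)}{\det\Psi^\varepsilon(L)}.\tag{1}$$

List the eigenvalues $\mu_1,\dots,\mu_n$ of $A_\infty(\lambda)$ by decreasing real part, with the conventions $\operatorname{Re}\mu_0=+\infty$ and $\operatorname{Re}\mu_{n+1}=-\infty$. For $0\le p\le n$ put
$$\tau_p=\mu_1+\dots+\mu_p,\qquad \Omega_p=\{\lambda:\operatorname{Re}\mu_p>\operatorname{Re}\mu_{p+1}\}.$$
The set $\Omega_p$ is open, and $\tau_p$ is analytic on it.

For $\lambda\in\Omega_p$, let the columns of $R_-$ and $R_+$ be bases of the spectral subspaces for $\mu_1,\dots,\mu_p$ and for $\mu_{p+1},\dots,\mu_n$. The *homoclinic Evans function* of [YZ] is
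$$D_p(\lambda)=\frac{\det(Y_-,Y_+)|_{x=0}}{\det(R_-,R_+)},\tag{2}$$
where $Y_\pm(x)=P_\pm(x)e^{xA_\infty}R_\pm$ solve $W'=A^0W$ and $P_\pm(x)\to I$ as $x\to\pm\infty$.

We will not need an existence theorem for $P_\pm$. Lemma 4 constructs $D_p$ directly, as an analytic function on all of $\Omega_p$, and shows that it satisfies (2) for every such choice of $P_\pm$. Where $\operatorname{Re}\mu_p>0>\operatorname{Re}\mu_{p+1}$, it is the usual Evans function, whose zeros are the eigenvalues of the homoclinic wave.

### 1.2 The theorems

Below, $\beta>0$ is a lower bound for a spectral gap. Fix any
$$0<\eta<\min(\nu,\theta,2\beta),\qquad\text{and put}\qquad\delta=e^{-\eta L}=e^{-\eta X/2}.$$
All $O(\cdot)$ terms are uniform in small $\varepsilon$, in $|\gamma|=1$, and in $\lambda$ on the stated set.

**Theorem 1 (Evans functions).** *Assume (H1)–(H3).*

*(a) On a compact set where $\operatorname{Re}\mu_p>\beta$ and $\operatorname{Re}\mu_{p+1}<-\beta$,*
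$$D^\varepsilon:=e^{(\tau_n-2\tau_p)L}(-\gamma)^{p-n}\tilde E^\varepsilon=D_p+O(\delta).$$

*(b) Suppose that at $\lambda_*$ we have $\operatorname{Re}\mu_p>\beta$, $\mu_{p+1}=ik_*\in i\mathbb R$, and $\operatorname{Re}\mu_{p+2}<-\beta$. Write $\mu=\mu_{p+1}$ and*
$$\tilde D^\varepsilon:=e^{(\tau_n-\tau_p-\tau_{p+1})L}(-\gamma)^{p+1-n}\tilde E^\varepsilon .$$
*Then, on a disc about $\lambda_*$ independent of $\varepsilon$,*
$$\tilde D^\varepsilon=e^{\mu L}\big(D_{p+1}+O(\delta)\big)-\gamma e^{-\mu L}\big(D_p+O(\delta)\big).\tag{3}$$

In case (b), if also $\mu'(\lambda_*)\ne0$, the homoclinic essential spectrum near $\lambda_*$ is a single arc $\kappa\mapsto\ell(\kappa)$, defined by $\mu(\ell(\kappa))=i\kappa$. This is the nondegenerate isolated arc of [YZ].

**Theorem 2 (spectra).** *In the setting of Theorem 1(b), suppose that $\mu'(\lambda_*)\neq0$ and that $D_p$ and $D_{p+1}$ both vanish to order exactly $m\ge0$ at $\lambda_*$. Let $h$ be an analytic logarithm of $D_p/D_{p+1}$ near $\lambda_*$.*

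*There are $\sigma>0$ and a neighborhood $U_0$ of $\lambda_*$ with the following property. For all small $\varepsilon$ and all $\gamma=e^{ikX}$ with $k\in\mathbb R$, the following are $\gamma$-eigenvalues, listed with multiplicity, and there are no others in $U_0$:*

1. *$m$ points within $O(\delta^{1/(m+1)})$ of $\lambda_*$;*
2. *for each $\kappa\in k+\frac{2\pi}X\mathbb Z$ with $|\kappa-k_*|\le\sigma$, one point*
$$\lambda_\kappa=\ell(\kappa)+\frac1X\,\frac{h(\ell(\kappa))}{\mu'(\ell(\kappa))}+O(X^{-2}).\tag{4}$$

The case $m=0$ is convergence to an arc. The case $m\ge1$ is that of an embedded eigenvalue.

### 1.3 Previous results and what is new

Gardner [G] showed by a topological argument that isolated homoclinic eigenvalues generate loops of periodic spectrum. Sandstede and Scheel [SS2] located these loops precisely; see also Oh and Zumbrun [OZ]. For problems truncated to large intervals with periodic boundary conditions, accumulation of eigenvalues on the essential spectrum was studied in [SS1].

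The best general result near essential spectrum that I know is that of Yang and Zumbrun [YZ]. They obtain Theorem 1(a) for $\eta<\min(\nu,\theta,\beta)$. They obtain Theorems 1(b) and 2, for some $\eta>0$, on shrinking balls $|\lambda-\lambda_*|<C/X$. Their proof has four parts:

- the conjugation lemma, which reduces the system to constant coefficients on each half-line;
- the convergence lemma, which compares the conjugating matrices for different $\varepsilon$;
- block factorizations of determinants with exponentially large entries;
- rescaled Rouché arguments, with a final case analysis for embedded eigenvalues whose details are omitted.

The first two parts are quoted from earlier papers.

Courant [C] has recently adapted this method to two-pulse waves. Bengel and de Rijk [BdR] treat isolated eigenvalues in spatially periodic media. Parker and Sandstede [PS] use Lin's method to find the eigenvalues near zero for periodic multi-pulses in a class of Hamiltonian equations. I know of no simpler proof of the general theorem than that in [YZ].

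**The contribution here is the proof.** Expanding (1) in powers of $\gamma$ replaces the first three parts above by one estimate for a linear initial value problem (Lemma 3). No conjugation, exponential dichotomy or contraction argument is used. A change of spectral coordinate replaces the fourth part by a single Rouché argument for all $m\ge0$. The fixed neighborhood and the improvement from $\beta$ to $2\beta$ are by-products.

Two classical ideas are used, and what we need of them is proved below. One is passing to an exterior power to make the relevant mode simple and dominant [AGJ, GZ]. The other is viewing the Evans function as a transmission coefficient [PW, KM].

## 2. A Gronwall lemma

**Lemma 3.** *Let $B,\Pi$ be square matrices and $V^0,V^\varepsilon$ continuous matrix functions such that*
$$|e^{tB}-\Pi|\le Ne^{-\beta t}\ \ (t\ge0),\qquad |V^0(x)|\le Ne^{-\nu|x|},\qquad |V^\varepsilon(x)-V^0(x)|\le Ne^{-\theta L}\ \ (|x|\le L).$$
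*Let $T^\varepsilon(t)$ be the solution operator of $y'=(B+V^\varepsilon)y$ from $-t$ to $t$, and define $T^0$ likewise. Then $S=\lim_{t\to\infty}T^0(t)$ exists, $S=\Pi S\Pi$, and*
$$|\operatorname{tr}T^\varepsilon(L)-\operatorname{tr}S|\le Ce^{-\eta L}.$$
*The constant $C$ depends only on $N,\beta,\nu,\theta,\eta$ and the dimension.*

*Proof.* The matrices $e^{tB}$, $t\ge0$, are bounded by $1+2N$. Letting $t\to\infty$ in $e^{2tB}=(e^{tB})^2$ gives $\Pi^2=\Pi$.

For either superscript, differentiating with respect to both endpoints gives
$$T'=BT+TB+F,\qquad T(0)=I,\qquad F(t):=V(t)T(t)+T(t)V(-t).$$
Hence
$$T(t)=e^{2tB}+\int_0^te^{(t-s)B}F(s)\,e^{(t-s)B}\,ds.\tag{5}$$
The integrals $\int_{\mathbb R}|V^0|$ and $\int_{-L}^L|V^\varepsilon|$ are bounded independently of $L$. By Gronwall's inequality, $|T^0|\le C$ on $[0,\infty)$ and $|T^\varepsilon|\le C$ on $[0,L]$. Subtracting the two versions of (5) then gives, for $t\le L$,
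$$|T^\varepsilon-T^0|(t)\le CLe^{-\theta L}+C\int_0^te^{-\nu s}\,|T^\varepsilon-T^0|(s)\,ds.$$
By Gronwall's inequality again, $|T^\varepsilon(L)-T^0(L)|\le CLe^{-\theta L}$.

Since $|F^0(s)|\le Ce^{-\nu s}$, dominated convergence in (5) gives
$$T^0(t)\to S:=\Pi\Big(I+\int_0^\infty F^0(s)\,ds\Big)\Pi .$$
Finally, by cyclicity of the trace,
$$\operatorname{tr}T^0(L)-\operatorname{tr}S=\operatorname{tr}(e^{2LB}-\Pi)+\int_0^L\operatorname{tr}\big[(e^{2(L-s)B}-\Pi)F^0(s)\big]ds-\int_L^\infty\operatorname{tr}\big[\Pi F^0(s)\big]ds.$$
Each term is at most $C(1+L)e^{-\min(\nu,2\beta)L}$ in modulus. Since $\eta<\min(\nu,\theta,2\beta)$, the lemma follows. ∎

## 3. Proof of Theorem 1

An $n\times n$ matrix $Q$ acts on the exterior power $\Lambda^j\mathbb C^n$ in two ways:
$$\Lambda^jQ\,(v_1\wedge\dots\wedge v_j)=Qv_1\wedge\dots\wedge Qv_j,\qquad Q^{[j]}(v_1\wedge\dots\wedge v_j)=\sum_{i=1}^j v_1\wedge\dots\wedge Qv_i\wedge\dots\wedge v_j.$$
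For $j=0$ these are the scalars $1$ and $0$. We need two facts.

- The eigenvalues of $\Lambda^jQ$ are the products, and those of $Q^{[j]}$ the sums, of $j$ eigenvalues of $Q$ with distinct indices. This follows by putting $Q$ in triangular form.
- If $M$ is a solution operator of $W'=AW$, then $\Lambda^jM$ is the corresponding solution operator of $y'=A^{[j]}y$. This is the product rule.

The first fact gives $\det(Q-\gamma)=\sum_j(-\gamma)^{n-j}\operatorname{tr}\Lambda^jQ$. So (1) becomes the exact identity
$$\tilde E^\varepsilon=\sum_{j=0}^n(-\gamma)^{n-j}a_j,\qquad a_j:=\frac{\operatorname{tr}\Lambda^jM^\varepsilon(L)}{\det\Psi^\varepsilon(L)}.\tag{6}$$

**Lemma 4.** *For each $p$ there is an analytic function $D_p$ on $\Omega_p$, satisfying (2) for every admissible choice of $P_\pm$, such that on each compact $K\subset\Omega_p$:*

*(i) if $\operatorname{Re}(\mu_p-\mu_{p+1})>\beta$ on $K$, then $e^{(\tau_n-2\tau_p)L}a_p=D_p+O(\delta)$;*

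*(ii) if $\operatorname{Re}(\tau_p-\tau_j)>\beta$ on $K$, then $e^{(\tau_n-2\tau_p)L}a_j=O(\delta)$.*

*Proof.* **The estimates.** Take $j=p$ in case (i). In both cases set
$$B=A_\infty^{[j]}-\tau_pI,\qquad V^\varepsilon=(A^\varepsilon-A_\infty)^{[j]},\qquad\text{so that}\qquad T^\varepsilon(t)=e^{-2\tau_pt}\Lambda^jM^\varepsilon(t).$$
In case (i), $0$ is a simple eigenvalue of $B$, and we let $\Pi$ be its spectral projection. In case (ii), let $\Pi=0$. In either case all remaining eigenvalues of $B$ have real part less than $-\beta$. By compactness, one contour in $\{\operatorname{Re}\zeta\le-\beta\}$ encloses them for all $\lambda\in K$. Therefore
$$e^{tB}-\Pi=\frac1{2\pi i}\oint e^{t\zeta}(\zeta-B)^{-1}d\zeta=O(e^{-\beta t})$$
uniformly on $K$. With (H2) and (H3), this verifies the hypotheses of Lemma 3.

By Abel's formula, (H2) and (H3),
$$e^{-\tau_nL}\det\Psi^\varepsilon(L)=\exp\int_0^L\operatorname{tr}(A^\varepsilon-A_\infty)\,dx=w+O(\delta),\qquad w:=\exp\int_0^\infty\operatorname{tr}(A^0-A_\infty)\,dx.$$
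The function $w$ is analytic and nowhere zero. Lemma 3 now gives
$$e^{(\tau_n-2\tau_p)L}a_j=\frac{\operatorname{tr}T^\varepsilon(L)}{w+O(\delta)}=\frac{\operatorname{tr}S}{w}+O(\delta).$$
In case (ii), $S=\Pi S\Pi=0$, as required. In case (i), define $D_p=(\operatorname{tr}S)/w$. Every compact subset of $\Omega_p$ satisfies (i) for some $\beta>0$. So $D_p$ is a locally uniform limit of analytic functions on $\Omega_p$, and is analytic.

**Agreement with (2).** Let $r_\pm$ and $y_\pm(x)$ be the wedge products of the columns of $R_\pm$ and $Y_\pm(x)$, where the solutions $Y_\pm$ are extended to all $x$. The exterior powers of $e^{xA_\infty}$ multiply $r_-$ by $e^{\tau_px}$ and $r_+$ by $e^{(\tau_n-\tau_p)x}$. Since $P_\pm\to I$, as $t\to\infty$ we get
$$e^{\tau_pt}y_-(-t)\to r_-,\qquad e^{-(\tau_n-\tau_p)t}y_+(t)\to r_+.$$
The projection $\Pi$ has rank one and range $\mathbb Cr_-$, so $S=\Pi S\Pi$ gives $Sr_-=(\operatorname{tr}S)r_-$. Hence
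$$e^{-\tau_pt}y_-(t)=T^0(t)\,e^{\tau_pt}y_-(-t)\to(\operatorname{tr}S)\,r_-.$$
Wedging this with the limit for $y_+$ yields
$$e^{-\tau_nt}\det(Y_-,Y_+)(t)\to(\operatorname{tr}S)\det(R_-,R_+).$$
By Abel's formula, the left side also tends to $w\det(Y_-,Y_+)(0)$. This is (2). ∎

**Proof of Theorem 1.** (a) By (6),
$$D^\varepsilon=\sum_j(-\gamma)^{p-j}e^{(\tau_n-2\tau_p)L}a_j.$$
Lemma 4(i) applies to the term $j=p$, and Lemma 4(ii) applies to all the others.

(b) At $\lambda_*$, the hypothesis of Lemma 4(i) holds for both indices $p$ and $p+1$. Also $\operatorname{Re}(\tau_p-\tau_j)>\beta$ for $j\ne p,p+1$. These strict inequalities persist on a closed disc about $\lambda_*$. Since $\tau_{p+1}=\tau_p+\mu$, (6) gives
$$\tilde D^\varepsilon=e^{\mu L}\,e^{(\tau_n-2\tau_{p+1})L}a_{p+1}-\gamma e^{-\mu L}\sum_{j\ne p+1}(-\gamma)^{p-j}e^{(\tau_n-2\tau_p)L}a_j.$$
Applying Lemma 4 to each term gives (3). ∎

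## 4. Proof of Theorem 2

**A coordinate.** Put $z(\lambda)=\mu(\lambda)-h(\lambda)/X$ and $z_*=z(\lambda_*)$. Fix a closed disc $U$ about $\lambda_*$ on which (3) holds, $h$ is analytic, and
$$|D_p(\lambda)|\ge c|\lambda-\lambda_*|^m,\qquad|\mu'(\lambda)-\mu'(\lambda_*)|\le\tfrac14|\mu'(\lambda_*)|.$$
For large $X$ we have $|z'-\mu'(\lambda_*)|\le\frac12|\mu'(\lambda_*)|$ on $U$. So $z$ is a conformal coordinate on $U$, bi-Lipschitz uniformly in $X$. Since $z_*\to ik_*$, we can fix $\sigma>0$ and a neighborhood $U_0\subset U$ of $\lambda_*$ such that, for all large $X$,
$$z(U_0)\subset\{|z-ik_*|<\sigma/2\},\qquad \{|z-ik_*|<2\sigma\}\subset z(U),$$
and $\ell(\kappa)\in U$ for $|\kappa-k_*|\le\sigma$.

**The model.** Let $u=X(z-ik)$. Then $\gamma^{-1}e^{\mu X}=e^{u+h}$ and $e^hD_{p+1}=D_p$. So (3) becomes
$$G:=\gamma^{-1}e^{\mu L}\tilde D^\varepsilon=D_p\,(e^u-1)+O\big(\delta(1+|e^u|)\big).\tag{7}$$
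The zeros of the analytic function $G$ are the $\gamma$-eigenvalues. In the coordinate $z$, the zeros of the model $D_p(e^u-1)$ are $z_*$, counted $m$ times, and the lattice points $i\kappa$, $\kappa\in k+\frac{2\pi}X\mathbb Z$, counted once each. Multiplicities add if $z_*$ is a lattice point.

Put $\rho=\delta^{1/(m+1)}$, and note that $X\rho\to0$. Let $\mathcal N$ be the union of the open discs of radius $\rho$ about $z_*$ and about the lattice points.

**The model dominates outside $\mathcal N$.** The ratio $|e^u-1|/(1+|e^u|)$ is $2\pi i$-periodic and tends uniformly to $1$ as $|\operatorname{Re}u|\to\infty$. It vanishes only on $2\pi i\mathbb Z$, and there to first order. Hence
$$|e^u-1|\ge c\,(1+|e^u|)\min\{1,\operatorname{dist}(u,2\pi i\mathbb Z)\}.$$
On $z(U)\setminus\mathcal N$ we have $|D_p|\ge c\rho^m$ and $\operatorname{dist}(u,2\pi i\mathbb Z)\ge X\rho$. Therefore
$$|D_p(e^u-1)|\ge c\,\rho^m\,X\rho\,(1+|e^u|)=cX\delta\,(1+|e^u|).$$
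For large $X$, uniformly in $k$, this strictly exceeds the error in (7).

**Counting zeros.** It follows that $G$ has no zeros in $z(U)\setminus\mathcal N$. By Rouché's theorem, $G$ and the model have equally many zeros in each component of $\mathcal N$ whose closure lies in $\{|z-ik_*|<2\sigma\}$.

The lattice spacing $2\pi/X$ exceeds $4\rho$ for large $X$. So each component consists of at most two discs and has diameter at most $4\rho$. Matching zeros within components gives:

- $m$ zeros with $|z-z_*|\le4\rho$, hence with $|\lambda-\lambda_*|=O(\rho)$;
- for each lattice point with $|\kappa-k_*|\le\sigma$, one further zero $\lambda_\kappa$, with $|z(\lambda_\kappa)-i\kappa|\le4\rho$.

Since $\sigma/2+4\rho<\sigma$, this list contains every zero in $U_0$.

Finally, $z(\ell(\kappa))=i\kappa-h(\ell(\kappa))/X$, so
$$z(\lambda_\kappa)-z(\ell(\kappa))=h(\ell(\kappa))/X+O(\rho).$$
The bi-Lipschitz bound gives $\lambda_\kappa-\ell(\kappa)=O(1/X)$. By Taylor's formula, the left side is then $\mu'(\ell(\kappa))(\lambda_\kappa-\ell(\kappa))+O(X^{-2})$. This proves (4). ∎

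## 5. Recovering the statements of Yang and Zumbrun

Numbering refers to the arXiv version of [YZ]. Our $D^\varepsilon$ and $\tilde D^\varepsilon$ are exactly their rescaled and transitional periodic Evans functions. Near an arc, their $\mu_c$, $\lambda_j(\cdot)$, $D^0_1$, $D^0_2$ are our $\mu$, $\ell$, $D_{p+1}$, $D_p$.

**The transitional estimate (Proposition 5.2).** On $|\lambda-\lambda_*|<C/X$, the quantity $L\operatorname{Re}\mu$ is bounded. So (3) gives
$$\big|\tilde D^\varepsilon-\big(e^{\mu X/2}D_{p+1}-\gamma e^{-\mu X/2}D_p\big)\big|\le C_1e^{-\eta X/2}.$$
Applying (3) with a slightly larger $\eta$ shows that one may take $C_1=1$, for every $C$, once $X$ is large.

**Convergence to an arc (corollary in §5.1).** Each such ball lies in $U_0$ for large $X$. Theorem 2 with $m=0$ places the $\gamma$-eigenvalues in it within $C_1/X$ of $\{\ell(\kappa):\kappa\equiv k \bmod 2\pi/X\}$, with $C_1$ independent of $C$. On these balls, (4) also gives their corrector
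$$\frac{\log\big(D_p(\lambda_*)/D_{p+1}(\lambda_*)\big)}{\mu'(\lambda_*)X},$$
with error $O(X^{-2})$.

**Embedded eigenvalues (corollary in §5.2).** Theorem 2 with $m\ge1$ gives the same description of the points near the arc, plus $m$ points within $C_1e^{-\eta X/(2(m+1))}$ of $\lambda_*$.

**Isolated eigenvalues (Proposition 4.2 and its corollary).** The proposition is Theorem 1(a). Let $K$ be the compact set there, and suppose $D_p\ne0$ on $\partial K$. Around each zero of $D_p$ in $K$, of order $m$ say, remove the open disc of radius $C\delta^{1/m}$. For $C$ large and $\varepsilon$ small, $|D_p|>|D^\varepsilon-D_p|$ on the rest of $K$. By Rouché's theorem each disc contains exactly $m$ $\gamma$-eigenvalues, and there are no others in $K$. They vary continuously with $\gamma$ and trace out Gardner's loops.

**Remark (the rate).** The bound $2\beta$ on $\eta$ cannot be increased. For the scalar equation $W'=\lambda W$ with $\operatorname{Re}\lambda>0$, one has $D^\varepsilon-D_1=-\gamma e^{-2\lambda L}$.

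**Remark (why coefficients are easier than matrices).** Take
$$A^\varepsilon=\begin{pmatrix}1&0\\v^\varepsilon&-1\end{pmatrix},\qquad v^0=\operatorname{sech}x,\qquad v^\varepsilon=\sum_{l\in\mathbb Z}\operatorname{sech}(x+lX).$$
Then (H1)–(H3) hold as $X\to\infty$. But $\Psi^\varepsilon(L)^{-1}e^{LA_\infty}$ has lower-left entry $-\int_0^Le^{2x}v^\varepsilon\,dx$, which is unbounded. This matrix is the value at $x=0$ of the conjugating matrix normalized to equal $I$ at $x=L$. So that normalization, used in Lemma 3.1 of the arXiv version of [YZ], is not always compatible with uniform bounds, and a proof by conjugation must carry additional boundary errors. The difficulty does not arise for the coefficients in (6), because in Lemma 4 the matrix $B$ has no growing modes.
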